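# Stable Gabor phase retrieval without derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohs and Rathmair bounded the local stability constant of Gabor phase retrieval by the reciprocal of the Cheeger constant of the spectrogram. Their estimate requires $p<2d/(2d-1)$ and measures the data in $W^{1,p}$ and in a polynomially weighted $L^q$ norm. We remove the derivative, the second exponent and the restriction on $p$, and we reduce the weight to $\log^{1/p}(2+|z|)$. The price is an arbitrarily small additional power of the Cheeger constant, and this cannot be avoided. For $p>1$ the exponent $1/p$ is optimal among spectrograms that satisfy a Poincaré inequality. If the zeros of the Gabor transform have bounded local density, no weight is needed, and Lipschitz stability in $L^p$ is equivalent to a Poincaré inequality.

## 1 Introduction

### 1.1 Motivation

The Gabor transform of a tempered distribution $f$ on $\mathbb R^d$ is
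$$\mathcal Gf(x,y)=\int_{\mathbb R^d}f(t)\,e^{-\pi|t-x|^2}e^{-2\pi i t\cdot y}\,dt .$$
Gabor phase retrieval, a standard model for ptychography, asks for $f$ up to a unimodular factor when only the spectrogram $|\mathcal Gf|$ is known.

Throughout, $1\le p<\infty$, and $\mathcal M^p(\mathbb R^d)$ is the modulation space with norm $\|f\|_{\mathcal M^p}=\|\mathcal Gf\|_{L^p(\mathbb R^{2d})}$. We write
$$\operatorname{dist}(f,g)=\inf_{|a|=1}\|g-af\|_{\mathcal M^p},\qquad \delta(f,g)=\big\||\mathcal Gg|-|\mathcal Gf|\big\|_{L^p(\mathbb R^{2d})}.$$
Clearly $\delta\le\operatorname{dist}$. The natural stability problem concerns the reverse inequality. Let $c_p(f)\in[0,\infty]$ be the smallest constant with
$$\operatorname{dist}(f,g)\le c_p(f)\,\delta(f,g)\qquad\text{for all }g\in\mathcal M^p(\mathbb R^d).$$
We ask to what extent the connectedness of $|\mathcal Gf|$ controls $c_p(f)$.

### 1.2 Related work

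Phase retrieval with frames is never uniformly stable in infinite dimensions [6]. For the Gabor transform, two distant bumps already produce severe instability [2]. Building on [1], Grohs and Rathmair [10, 11] quantified this mechanism as follows.

**Definition 1.1.** The *Cheeger constant* of a continuous integrable weight $w\geq 0$ on a domain $\Omega$ is
$$h(w,\Omega)=\inf_C\frac{\int_{\partial C\cap\Omega}w}{\min\{\int_Cw,\int_{\Omega\setminus C}w\}},$$
where $C\subset\Omega$ runs over the open sets with $\partial C\cap\Omega$ smooth. We put $h(f)=h(|\mathcal Gf|^p,\mathbb R^{2d})$.

Let $|\mathcal Gf|$ be maximal at $z_0$, let $p<\frac{2d}{2d-1}$, and let $q>p/(1-p\frac{2d-1}{2d})$. On the whole time-frequency plane, the main theorem of [11] reads
$$\operatorname{dist}(f,g)\lesssim\big(1+h(f)^{-1}\big)\Big(\big\||\mathcal Gg|-|\mathcal Gf|\big\|_{W^{1,p}}+\big\|(1+|\cdot-z_0|^{2d+2})(|\mathcal Gg|-|\mathcal Gf|)\big\|_{L^q}\Big).\tag{1.1}$$

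Several later papers address the norm on the right.

- Derivative-free estimates of Hölder type appear in [12]. Other windows are treated in [14].
- Alaifari, Pineau, Taylor and Wellershoff [3] show that unstable signals are dense even for weighted Sobolev norms. For $d=1$ they find a dense set of $H^1$-stable signals. They also remove the loss of a derivative on bounded domains.
- Führ and Getter [8] relate stability constants to a Cheeger constant defined through the reproducing kernel.
- Bertolini, de Dios Pont, Pineau, Ramos and Taylor [4] give the first signals with $c_2(f)<\infty$, namely the finite linear combinations of Hermite functions. They also treat Hermite windows. See [5] for a related complex-analytic argument.

To our knowledge, no derivative-free Lipschitz estimate on $\mathbb R^{2d}$ was known under the sole assumption $h(f)>0$.

### 1.3 Contribution

The following is a special case of our main result, Theorem 4.2.

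**Theorem A.** *Let $d\ge1$, $1\le p<\infty$ and $\varepsilon>0$. Suppose that $0\ne f\in\mathcal M^p(\mathbb R^d)$ and that $|\mathcal Gf|$ is maximal at $z_0$. Then for all $g\in\mathcal M^p(\mathbb R^d)$,*
$$\operatorname{dist}(f,g)\lesssim\big(1+h(f)^{-1}\big)^{1+\varepsilon}\,\Big\|\log^{1/p}(2+|\cdot-z_0|)\,\big(|\mathcal Gg|-|\mathcal Gf|\big)\Big\|_{L^p(\mathbb R^{2d})},\tag{1.2}$$
*with an implicit constant that depends only on $d,p,\varepsilon$.*

By Hölder's inequality, the norm in (1.2) is dominated by the second norm in (1.1) alone. We prove (1.2) with the Poincaré constant $C_P(f)\le 2p/h(f)$ in place of $h(f)^{-1}$, and we complement it in four ways.

1. Without any weight, the modulus of continuity is $\delta\,(\log\log(1/\delta))^{1/p}$ (Theorem 4.2).
2. If the zeros of $\mathcal Gf$ have bounded local density, then $c_p(f)<\infty$ if and only if $C_P(f)<\infty$ (Theorem 4.4).
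3. Every finite linear combination of time-frequency shifts of Hermite functions has $c_p(f)<\infty$, for all $d$ and $p$ (Corollary 4.5). For the Gaussian window this extends [4].
4. Let $d=1$. For $1<p<\infty$ there is an $f$ with $C_P(f)<\infty$ for which the exponent $1/p$ cannot be lowered. In particular $c_p(f)=\infty$ (Theorem 4.6). For $p=1$, (1.2) is false with $\varepsilon=0$ (Proposition 4.7).

We do not decide whether the logarithm is needed for $p=1$. On proper subdomains, which [11] also covers, we obtain only a Hölder estimate with exponent arbitrarily close to $1$ (Corollary 4.3).

The main tool is a local inequality for holomorphic functions, which is part of Theorem 3.1.

**Theorem B.** *For each $k$ there is $R>1$ with the following property. If $F\not\equiv0$ is entire on $\mathbb C^d$ and $\sup_{B_R}|F|\le e^\beta\sup_{B_1}|F|$ with $\beta\ge3$, then every polynomial $Q$ of degree at most $k$ satisfies*
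$$\inf_{c\in\mathbb C}\|Q-cF\|_{L^p(B_1)}\le C(d,p,k)\,(\log\beta)^{1/p}\,\big\||F+Q|-|F|\big\|_{L^p(B_R)}.$$

The logarithm comes from an area estimate of Nazarov, Polterovich and Sodin [13].

### 1.4 Preliminaries and notation

We write $B(z,r)$ for balls in $\mathbb C^d$, $B_r=B(0,r)$, and $D(\zeta,r)$, $D_r$ for discs in $\mathbb C$. The holomorphic polynomials of degree at most $k$ form the space $\mathcal P_k$. Besides the usual norms we use the Gaussian norms
$$\|H\|_{p,E}=\|He^{-\pi|\cdot|^2/2}\|_{L^p(E)},\qquad \|H\|_p=\|H\|_{p,\mathbb C^d}.$$

We identify the time-frequency point $(x,-y)$ with $z=x+iy$. The Bargmann transform
$$F(z)=\mathcal Gf(x,-y)\,e^{\pi|z|^2/2-\pi ix\cdot y}$$
maps $\mathcal M^p$ isometrically onto the entire functions with $\|F\|_p<\infty$; see [9]. The letters $F,G$ denote the transforms of $f\neq0$ and $g$, and
$$m=|F|e^{-\pi|\cdot|^2/2}=|\mathcal Gf|,\qquad \psi=|G|-|F|.$$
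Thus $\delta(f,g)=\|\psi\|_p$. For any function $H$ we put
$$H_z(w)=H(z+w)\,e^{-\pi w\cdot\bar z-\pi|z|^2/2},$$
so that $|H_z(w)|e^{-\pi|w|^2/2}=|H(z+w)|e^{-\pi|z+w|^2/2}$.

Implicit constants may depend on $d$, $p$ and an integer $k\geq0$. We fix $R=10k+21$ and define
$$\beta(F,r)=\log\big(\sup\nolimits_{B_{Rr}}|F|\big/\sup\nolimits_{B_r}|F|\big).$$
By Hadamard's three circles theorem, $\beta(F,r)$ is nondecreasing in $r$.

## 2 Local errors and Poincaré constants

### 2.1 From local to global

**Definition 2.1.** For a domain $\Omega$, let $C_P(f,\Omega)\in[0,\infty]$ be the smallest constant with
$$\inf_{c\in\mathbb C}\|(v-c)m\|_{L^p(\Omega)}\le C_P(f,\Omega)\,\|m\nabla v\|_{L^p(\Omega)}$$
for all complex-valued $v\in C^\infty(\Omega)$ with $vm\in L^p(\Omega)$. We put $C_P(f)=C_P(f,\mathbb C^d)$.

This is the usual Poincaré constant, whereas [11] tests only meromorphic functions. Given $r>0$, fix a maximal $r/2$-separated set $\{z_j\}\subset\mathbb C^d$ and define the local errors
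$$e_j=\inf_{c\in\mathbb C}\|G-cF\|_{p,B(z_j,r)}.$$
The next lemma glues these together. Related local-to-global arguments appear in [7, 12].

**Lemma 2.2.** *Let $J$ be the set of $j$ for which $B(z_j,r)$ meets $\Omega$. Then*
$$\inf_{|a|=1}\|G-aF\|_{p,\Omega}\lesssim\|\psi\|_{p,\Omega}+\big(1+r^{-1}C_P(f,\Omega)\big)\Big(\sum_{j\in J}e_j^p\Big)^{1/p}.$$

*Proof.* Let $c_j$ attain $e_j$. Let $\chi_j\geq0$ be a smooth partition of unity subordinate to the balls $B(z_j,r)$, with $|\nabla\chi_j|\lesssim1/r$. Put $v=\sum c_j\chi_j$. Since $\sum\chi_j=1$ and $\sum\nabla\chi_j=0$,
$$G-vF=\sum_j(G-c_jF)\chi_j,\qquad F\nabla v=-\sum_j(G-c_jF)\nabla\chi_j .$$
The balls have bounded overlap, so
$$\|G-vF\|_{p,\Omega}+r\|F\nabla v\|_{p,\Omega}\lesssim\Big(\sum_Je_j^p\Big)^{1/p}.$$
The Poincaré inequality for $v$ now bounds $\inf_{c\in\mathbb C}\|G-cF\|_{p,\Omega}$ as required.

We pass to unimodular constants as in [11]. If $c=|c|a$ with $|a|=1$, then $|(c-a)F|\le|G-cF|+|\psi|$. Hence $|G-aF|\le2|G-cF|+|\psi|$. ∎

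### 2.2 The Cheeger bound

We recall the proof of Cheeger's inequality, since we need it for all $p$.

**Lemma 2.3.** $C_P(f,\Omega)\le 2p/h(m^p,\Omega)$.

*Proof.* Write $h=h(m^p,\Omega)$. Let $v$ be real, with median $0$ for the measure $m^p\,dz$ on $\Omega$. For almost every $t>0$, the sets $\{\pm v>t\}$ have smooth boundary and carry at most half of the mass. The coarea formula and Hölder's inequality give
$$h\int_\Omega|v|^pm^p\le p\int_\Omega|v|^{p-1}|\nabla v|\,m^p\le p\,\|vm\|_{L^p(\Omega)}^{p-1}\|m\nabla v\|_{L^p(\Omega)}.$$
For complex $v$, treat the real and imaginary parts separately. ∎

## 3 On the modulus of perturbed holomorphic functions

We now estimate the local errors when $G-F$ is close to a polynomial.

**Theorem 3.1.** *Let $F\not\equiv0$ and $G$ be entire on $\mathbb C^d$. Let $Q\in\mathcal P_k$, and put $\psi=|G|-|F|$ and $\eta=\sup_{B_R}|G-F-Q|$.*

*(a) If $\beta\ge\max\{3,\beta(F,1)\}$, then*
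$$\inf_{c\in\mathbb C}\|G-cF\|_{L^p(B_1)}\lesssim(\log\beta)^{1/p}\|\psi\|_{L^p(B_R)}+\eta .$$

*(b) Suppose that $F=F_0e^q$ with $q\in\mathcal P_2$ and $\beta(F_0,1)\le M$. Then*
$$\inf_{c\in\mathbb C}\|G-cF\|_{L^p(B_1)}\lesssim_M\|\psi\|_{L^p(B_R)}+\eta .$$
*Moreover, there is $\Lambda=\Lambda(d,p,k,M)$ such that this holds with $c=1$ whenever $\sup_{B_1}|q-q(0)|\ge\Lambda$.*

It will be important that $\eta$ is not multiplied by the logarithm. We use the following result.

**Theorem 3.2** (Nazarov, Polterovich and Sodin [13, Theorem 2.2]). *Let $u\not\equiv0$ be harmonic on the closed unit disc, with $u(0)=0$. Put $\beta^*=\max\{3,\log(\sup_{D_1}|u|/\sup_{D_{1/2}}|u|)\}$. Then $\operatorname{Area}\{u>0\}\ge c_0/\log\beta^*$, where $c_0>0$ is an absolute constant.*

We begin with one variable.

**Proposition 3.3.** *Let $F\not\equiv0$ and $G$ be entire on $\mathbb C$, with $\sup_{D_{R-1}}|F|\le e^\beta|F(0)|$ for some $\beta\ge3$. Let $Q\in\mathcal P_k$ and $\sup_{D_{R-1}}|G-F-Q|\le\eta$. Then there is $c\in\mathbb C$ with*
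$$\sup_{D_2}|G-cF|\lesssim(\log\beta)^{1/p}\|\psi\|_{L^p(1<|\zeta|<R-1)}+\eta .$$

*Proof.* If $Q=0$, take $c=1$. Otherwise rescale $F,G,Q$ so that $\sup_{D_{R-1}}|Q|=1$.

For $\rho\in\{10,20,\dots,10(k+1)\}$ consider the annuli $A_s=\{\,||\zeta|-\rho|\le s\}$. Fix $\rho$ such that $Q$ has no zero in $A_3$. Factoring $Q$ shows that $|Q|\gtrsim1$ on $A_2$. Put
$$\tilde G=F+Q,\qquad\tilde\psi=|\tilde G|-|F|,\qquad\Phi=1+2F/Q.$$
Then $|\psi-\tilde\psi|\le\eta$, and on $A_2$ we have
$$1-\Phi^2=-\frac{4F\tilde G}{Q^2},\qquad|\tilde\psi|=\frac{|Q|}2\big||\Phi+1|-|\Phi-1|\big|\ge\frac{|Q|\,|\operatorname{Re}\Phi|}{1+|\Phi|}.\tag{3.1}$$

**Case 1: $\operatorname{Re}\Phi^2\le1/2$ on $A_1$.** The function $1-\Phi^2$ has real part at least $1/2$ on $A_1$. By Harnack's gradient estimate, its logarithmic derivative is bounded by $4$ on $A_{1/2}$. By (3.1) there is therefore a number $\kappa\gtrsim1$ with $|F\tilde G|\asymp\kappa^2$ on $A_{1/2}$. Since $|\tilde G-F|\le1$, it follows that $|F|\asymp|\tilde G|\asymp\kappa$ there.

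Hence $t=\log|\tilde G/F|$ is harmonic on $A_{1/2}$, and $|t|\lesssim|\tilde\psi|/\kappa$. On the circle $|\zeta|=\rho$, interior estimates give
$$|(\tilde G/F)'|=|\tilde G/F|\,|\nabla t|\lesssim\kappa^{-1}\|\tilde\psi\|_{L^p(A_{1/2})}.$$
With $c=\tilde G(\rho)/F(\rho)$ we obtain $|\tilde G-cF|\lesssim\|\tilde\psi\|_{L^p(A_{1/2})}$ on this circle. The maximum principle extends the bound to $D_2$. Replacing $\tilde G,\tilde\psi$ by $G,\psi$ costs $O(\eta)$.

**Case 2: $w=\Phi(\zeta_1)^2$ has real part greater than $1/2$ for some $\zeta_1\in A_1$.** We claim that the set
$$E=\{\zeta\in D(\zeta_1,1):\ |\Phi|\ge\tfrac12,\ |\operatorname{Re}\Phi|\ge\tfrac12|\Phi|\}$$
has area $\gtrsim1/\log\beta$. Let $S=\sup_{D(\zeta_1,1/4)}|\Phi^2-w|$.

If $S\le|w|/2$, then $|\Phi^2|\ge1/4$ and $|\arg\Phi^2|\le2\pi/3$ on $D(\zeta_1,1/4)$. This disc is then contained in $E$.

If $S>|w|/2$, then $S>1/4$ and $|\Phi|^2\le3S$ on $D(\zeta_1,1/4)$. Using $|F|\le(1+|\Phi|)/2$, and then the two-constants theorem together with the hypothesis on $F(0)$, we get
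$$S\gtrsim1+\sup_{D(\zeta_1,1/4)}|F|^2\ge e^{-C\beta}\Big(1+\sup_{D_{R-1}}|F|^2\Big).$$
The harmonic function $u=\operatorname{Re}(\Phi^2-w)$ vanishes at $\zeta_1$. The Borel–Carathéodory inequality gives $\sup_{D(\zeta_1,1/2)}|u|\ge S/2$. On the other hand,
$$\sup_{D(\zeta_1,1)}|u|\lesssim1+\sup_{D_{R-1}}|F|^2.$$
Thus Theorem 3.2 applies on $D(\zeta_1,1)$ with $\beta^*\lesssim\beta$. Where $u>0$ we have $\operatorname{Re}\Phi^2>1/2$, so these points belong to $E$. This proves the claim.

By (3.1), $|\tilde\psi|\ge c_1$ on $E$, with $c_1=c_1(k)>0$. Take $c=1$, so that $|G-cF|\le1+\eta$ on $D_2$. If $\eta\ge c_1/2$, this is $O(\eta)$. If $\eta<c_1/2$, then $|\psi|\ge c_1/2$ on $E$, and hence $1\lesssim(\log\beta)^{1/p}\|\psi\|_{L^p(E)}$. ∎

*Proof of Theorem 3.1.* **Part (a).** Let $|F|$ attain its maximum over $\overline{B_1}$ at $w_0$, and put $c=G(w_0)/F(w_0)$. For each unit vector $\xi$, apply Proposition 3.3 on the line $\zeta\mapsto w_0+\zeta\xi$. It gives a constant $c_\xi$ such that $|G-c_\xi F|\le\epsilon_\xi$ for $|\zeta|\le2$, where
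$$\epsilon_\xi^p\lesssim\log\beta\int_{1<|\zeta|<R-1}|\psi(w_0+\zeta\xi)|^p\,dA(\zeta)+\eta^p .$$
Taking $\zeta=0$ gives $|c-c_\xi||F(w_0)|\le\epsilon_\xi$. By the choice of $w_0$, we therefore have $|G-cF|\le2\epsilon_\xi$ on the intersection of the line with $B_1$.

Now integrate over the unit sphere, using
$$\int_{\mathbb C^d}\phi=c_d\int_{|\xi|=1}\int_{\mathbb C}\phi(w_0+\zeta\xi)\,|\zeta|^{2d-2}\,dA(\zeta)\,d\xi.$$
The Jacobian is bounded above for $|\zeta|\le2$ and bounded below for $|\zeta|>1$. This proves (a).

**Part (b).** We show that there is $\Lambda$ such that
$$\sup_{B_1}|q-q(0)|\ge\Lambda\quad\Longrightarrow\quad\|Q\|_{L^p(B_1)}\le\Lambda\,\big\||F+Q|-|F|\big\|_{L^p(B_1)}.\tag{3.2}$$
This gives the last assertion of (b). If instead $\sup_{B_1}|q-q(0)|<\Lambda$, then $\beta(F,1)\lesssim M+\Lambda$, and (a) applies.

Suppose that (3.2) fails for every $\Lambda$. Then there are $Q_n\in\mathcal P_k$ with $\|Q_n\|_{L^p(B_1)}=1$, and functions
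$$F_n=F_{0,n}\,e^{\lambda_n(q_n+\gamma_n)},\qquad\lambda_n\to\infty,\quad\gamma_n\in\mathbb R,$$
such that $\psi_n=|F_n+Q_n|-|F_n|\to0$ in $L^p(B_1)$. Here $q_n\in\mathcal P_2$, $q_n(0)=0$, $\sup_{B_1}|q_n|=\sup_{B_1}|F_{0,n}|=1$, and $|F_{0,n}|\le e^M$ on $B_R$.

Along a subsequence, $Q_n\to Q\neq0$, $F_{0,n}\to F_0\not\equiv0$ and $q_n\to q$ locally uniformly in $B_R$, with $q$ nonconstant, and $\gamma_n\to\gamma\in[-\infty,\infty]$. Choose a closed ball $B'\subset B_1$ on which none of $Q$, $F_0$, $\nabla q$, $\operatorname{Re}q+\gamma$ vanishes.

If $\operatorname{Re}q+\gamma<0$ on $B'$, then $F_n\to0$ and $\psi_n\to|Q|$ there, a contradiction. Otherwise $|F_n|\to\infty$ uniformly on $B'$, and so
$$\psi_n=\operatorname{Re}\big(Q\,\overline{F_0}\,|F_0|^{-1}e^{-i\lambda_n\operatorname{Im}q_n}\big)+o(1)\quad\text{uniformly on }B'.$$
The gradients of $\operatorname{Im}q_n$ are bounded below on $B'$. One integration by parts gives $\int\chi\psi_n^2\to\frac12\int\chi|Q|^2$ for every smooth $\chi$ supported in $B'$. But $|\psi_n|\le|Q_n|$ is uniformly bounded and tends to $0$ in $L^p(B_1)$, hence in $L^2(B_1)$. This is again a contradiction. ∎

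## 4 Derivative-free stability for the Gabor transform

### 4.1 The main result

The positive measure $\mu=\Delta\log|F|$ is a constant multiple of the $(2d-2)$-dimensional area of the zero set of $\mathcal Gf$, counted with multiplicity. For $d=1$ it counts the zeros. Put
$$\nu(f)=\sup_z\mu(B(z,1)).$$

**Lemma 4.1.** *If $\nu=\nu(f)<\infty$, then for each $z$ we can write $F_z=F_0e^q$ with $q\in\mathcal P_2$ and $\beta(F_0,1)\lesssim\nu$.*

*Proof.* The function $F_z$ satisfies the same hypotheses as $F$, so we may take $z=0$. Let $U=\log|F|$, and let $\mathcal N$ be the fundamental solution of $\Delta$. Let $\varphi\geq 0$ be a smooth radial function supported in $B_1$ with integral $1$, and put $V=U*\varphi$.

For any third-order derivative $\partial^3$, the kernel $K=\partial^3(\mathcal N*\varphi)$ is $O((1+|w|)^{-2d-1})$. Hence $|K*\mu|\lesssim\nu$, and $\partial^3V-K*\mu$ is harmonic.

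This harmonic function vanishes. Indeed, it is unchanged by convolution with $\varphi_\rho=\rho^{-2d}\varphi(\cdot/\rho)$. The bound $U\le C+\pi|w|^2/2$ and subharmonicity show that the mean of $|U|$ over $B_\rho$ is $O(\rho^2)$ as $\rho\to\infty$. So $\partial^3V*\varphi_\rho\to0$ pointwise. Also $K*\varphi_\rho=O((\rho+|w|)^{-2d-1})$, so $K*\mu*\varphi_\rho\to0$. We conclude that $|\partial^3V|\lesssim\nu$.

The second-order Taylor polynomial of $V$ at $0$ is the sum of $\operatorname{Re}q$, for some $q\in\mathcal P_2$, and the Levi form of $V$ at $0$. The Levi form is positive semidefinite with trace $\frac14\mu*\varphi(0)\lesssim\nu$. Thus $|V-\operatorname{Re}q|\lesssim\nu$ on $B_R$.

Finally, $V-U=(\mathcal N*\varphi-\mathcal N)*\mu$, and this kernel is nonnegative, integrable and supported in $\overline{B_1}$. Therefore $U-\operatorname{Re}q$ is at most $C\nu$ on $B_R$, and its mean over $B_1$ is at least $-C\nu$. Take $F_0=Fe^{-q}$. ∎

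**Theorem 4.2.** *Let $d\geq1$, $1\le p<\infty$ and $\varepsilon>0$. Let $0\ne f\in\mathcal M^p(\mathbb R^d)$ with $C_P(f)<\infty$, and let $|\mathcal Gf|$ be maximal at $z_0$. Then for all $g\in\mathcal M^p(\mathbb R^d)$,*
$$\operatorname{dist}(f,g)\le C\,(1+C_P(f))^{1+\varepsilon}\,X,$$
*where, with $\delta=\delta(f,g)$, the quantity $X$ is any one of the following:*

*(i) $X=\big\|\log^{1/p}(2+|\cdot-z_0|)\,(|\mathcal Gg|-|\mathcal Gf|)\big\|_{L^p(\mathbb R^{2d})}$;*

*(ii) $X=\delta\,\big(\log\log(e^3+\|f\|_{\mathcal M^p}/\delta)\big)^{1/p}$;*

*(iii) $X=\delta$, provided that $\nu(f)\le\nu<\infty$.*

*The constant $C$ depends only on $d,p,\varepsilon$ and, in case (iii), on $\nu$.*

*Proof.* If $\delta=0$, then $G$ is a unimodular multiple of $F$, so assume $\delta>0$. Fix $k\ge1/\varepsilon$ and let $0<r\le r_0=1/(4R)$.

**Step 1: The local errors.** Let $Q$ be the Taylor polynomial of degree $k$ of $(G-F)_{z_j}$ at $0$. Cauchy's estimates give
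$$\sup_{B_{Rr}}|(G-F)_{z_j}-Q|\lesssim r^{k+1}\|G-F\|_{p,B(z_j,1/2)}.$$
Apply Theorem 3.1(a) to $F_{z_j}(r\,\cdot)$, $G_{z_j}(r\,\cdot)$ and $Q(r\,\cdot)$. The Gaussian is comparable to $1$ on $B_1$, so
$$e_j\lesssim L_j\|\psi\|_{p,B(z_j,Rr)}+r^{2d/p}\,r^{k+1}\|G-F\|_{p,B(z_j,1/2)},\tag{4.1}$$
where $L_j^p=\log\max\{3,\beta(F_{z_j},r)\}$.

**Step 2: Summation.** The balls $B(z_j,Rr)$ have bounded overlap, and the balls $B(z_j,1/2)$ have overlap $O(r^{-2d})$. We claim that in all three cases
$$\Big(\sum_je_j^p\Big)^{1/p}\lesssim X+r^{k+1}\|G-F\|_p.\tag{4.2}$$

(i) Let $\rho=1+|z_j-z_0|$. Since $m\le m(z_0)$, we have
$$\sup_{B_{R\rho}}|F_{z_j}|\le m(z_0)e^{\pi R^2\rho^2/2},\qquad \sup_{B_\rho}|F_{z_j}|\ge m(z_0).$$
Hence $\beta(F_{z_j},r)\le\beta(F_{z_j},\rho)\lesssim\rho^2$. It follows that $L_j^p\lesssim\log(2+|z-z_0|)$ for $z\in B(z_j,Rr)$. Summing (4.1) gives (4.2).

(ii) Let $\tau=\log(e^3+\|F\|_p/\delta)$. If $\beta(F_{z_j},r)\le\tau$, use (4.1) with $L_j^p\le\log\tau$. Otherwise choose $c=0$ in the definition of $e_j$, which gives
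$$e_j\le\|\psi\|_{p,B(z_j,r)}+\|F\|_{p,B(z_j,r)}\lesssim\|\psi\|_{p,B(z_j,r)}+r^{2d/p}e^{-\tau}\|F\|_{p,B(z_j,1/2)}.$$
Since $e^{-\tau}\|F\|_p\le\delta$, summation gives (4.2).

(iii) By Lemma 4.1 and the monotonicity of $\beta(F_0,\cdot)$, we may use Theorem 3.1(b) in Step 1. Then (4.1) holds with constants depending on $\nu$ and with $L_j=1$.

**Step 3: Absorption.** After multiplying $f$ by a unimodular constant, we may assume that $\mathcal D=\operatorname{dist}(f,g)$ equals $\|G-F\|_p$. This number is finite. Lemma 2.2, (4.2) and $\delta\lesssim X$ yield
$$\mathcal D\le C_1(1+C_P(f))\big(r^{-1}X+r^k\mathcal D\big).$$
Choose $r=c\,(1+C_P(f))^{-1/k}$, where $c\le r_0$ and $C_1c^k\le1/2$. The last term is absorbed, and $\mathcal D\lesssim(1+C_P(f))^{1+1/k}X$. ∎

Theorem A follows from (i) and Lemma 2.3.

### 4.2 Noisy and incomplete data

Suppose that one observes $|\mathcal Gf|+\gamma$. By the triangle inequality, the norm in Theorem 4.2(i) is at most the norm of the noise $\gamma$ plus the norm of the misfit of $|\mathcal Gg|$ to the data. No smoothness of $\gamma$ is required, in contrast to [11].

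For data on part of the time-frequency plane we have the following.

**Corollary 4.3.** *Let $\Omega$ be a domain, $\Omega^+=\Omega+B_1$ and $0<\varepsilon<1$. Suppose that $\|\mathcal Gf\|_{L^p(\Omega^+)}=1$ and $\delta_+=\||\mathcal Gg|-|\mathcal Gf|\|_{L^p(\Omega^+)}\le1$. Then*
$$\inf_{|a|=1}\|\mathcal Gg-a\mathcal Gf\|_{L^p(\Omega)}\le C(d,p,\varepsilon)\,\big(1+C_P(f,\Omega)\big)\,\delta_+^{1-\varepsilon}.$$

*Proof.* Carry out Step 2(ii) with $\tau=\log(e^3+1/\delta_+)$, summing only over $j\in J$. All balls involved lie in $\Omega^+$, and $\|G-F\|_{p,\Omega^+}\le3$. By Lemma 2.2, the left side is
$$\lesssim(1+C_P(f,\Omega))\,r^{-1}\big(\delta_+\log^{1/p}\tau+r^{k+1}\big).$$
Take $r=r_0\delta_+^{1/(k+1)}$ with $k+1\ge2/\varepsilon$. ∎

### 4.3 Lipschitz stability in the unweighted norm

**Theorem 4.4.** *Every nonzero $f\in\mathcal M^p(\mathbb R^d)$ satisfies $C_P(f)\lesssim1+c_p(f)$. If $\nu(f)<\infty$, then conversely*
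$$c_p(f)\le C(d,p,\varepsilon,\nu(f))\,(1+C_P(f))^{1+\varepsilon}.$$

*Proof.* The second statement is Theorem 4.2(iii). For the first we project $vF$ onto the entire functions; compare the use of the reproducing kernel in [8]. The Bargmann projection
$$\Pi Y(z)=\int Y(w)\,e^{\pi z\cdot\bar w-\pi|w|^2}\,dw$$
is bounded for $\|\cdot\|_p$ and commutes with $Y\mapsto Y_z$.

Let $Y$ be smooth with $\|Y\|_p<\infty$. Apply the Bochner–Martinelli formula at the centre of each ball $B_\rho$, and average over $\rho$ with the Gaussian weight. This gives
$$|Y(0)-\Pi Y(0)|\lesssim\int|\bar\partial Y(w)|\,\kappa(w)\,dw,\qquad\kappa(w)=|w|^{1-2d}\int_{|w'|>|w|}e^{-\pi|w'|^2}dw'.$$
The function $\kappa\,e^{\pi|\cdot|^2/2}$ is integrable. Applying the inequality to each $Y_z$ and using Young's inequality, we obtain the standard estimate $\|Y-\Pi Y\|_p\lesssim\|\bar\partial Y\|_p$.

Now let $v$ be real and smooth with $vm\in L^p$, and put $H=\Pi(vF)$. Then $\|H-vF\|_p\lesssim\|m\nabla v\|_{L^p}$. Test the definition of $c_p(f)$ with $G=F+itH$, divide by $t$ and let $t\downarrow0$. By dominated convergence, and because $v$ is real,
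$$\inf_{c\in\mathbb C}\|H-cF\|_p\le c_p(f)\,\big\|\operatorname{Im}(H\bar F/|F|)\big\|_p\le c_p(f)\,\|H-vF\|_p.$$
Hence $\inf_c\|(v-c)m\|_{L^p}\lesssim(1+c_p(f))\|m\nabla v\|_{L^p}$. Complex $v$ are split into real and imaginary parts. ∎

**Corollary 4.5.** *If $f\neq0$ is a finite linear combination of time-frequency shifts of Hermite functions, then $c_p(f)<\infty$ and $C_P(f)<\infty$ for all $1\le p<\infty$.*

*Proof.* By Theorem 4.4 it suffices to bound $c_p(f)$. Take $k=0$. Here $F(z)=\sum P_i(z)e^{\xi_i\cdot z}$ with polynomials $P_i$, so the translates of $F$ span a finite-dimensional space. Therefore $\beta(F(z+\cdot),1)\le M$ for some $M$ and all $z$.

We have $F_z(rw)=F(z+rw)e^{q(w)}$ with $\sup_{B_1}|q-q(0)|=\pi r|z|$. For $\pi r|z_j|\ge\Lambda$, the last assertion of Theorem 3.1(b) gives (4.1) with $L_j=1$ and with $\|G-F\|_{p,B(z_j,r)}$ on the left. The same holds with $aF$ in place of $F$. Sum over these $j$, and fix $r$ small enough to absorb the last term. We obtain $L$ and $C$, depending only on $f$ and $p$, such that
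$$\|G-aF\|_p\le2\|G-aF\|_{p,B_L}+C\|\psi\|_p\qquad\text{for all }G\text{ and all }|a|=1.\tag{4.3}$$

The bounded region is handled by compactness, as in similar reductions in [4]. Suppose that $\inf_{|a|=1}\|G_n-aF\|_p>n\|\psi_n\|_p$, where $\psi_n=|G_n|-|F|$. The left side is at most $2\|F\|_p+\|\psi_n\|_p$, so $\|\psi_n\|_p\to0$. A subsequence of $G_n$ then converges locally uniformly to an entire function of modulus $|F|$, that is, to a unimodular multiple of $F$.

Let $W=\{F\ne0\}$, which is connected. On each compact subset of $W$ and for large $n$, the function $\log|G_n/F|$ is harmonic and is $O(\|\psi_n\|_p)$ in $L^p$. Interior estimates give $\nabla(G_n/F)=O(\|\psi_n\|_p)$ locally uniformly in $W$. Let $a_n$ be the phase of $G_n/F$ at a fixed point of $W$. Then
$$G_n-a_nF=O(\|\psi_n\|_p)$$
locally uniformly in $W$.

Every point of $\mathbb C^d$ is the centre of a complex disc whose boundary circle, together with its small translates, lies in $W$. By the maximum principle, the last bound is therefore uniform on $B_L$. In view of (4.3), this contradicts the choice of $G_n$. ∎

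### 4.4 Optimality

In this subsection $d=1$. We first show that a well connected spectrogram need not be Lipschitz stable in $L^p$. In the example, the connection runs along ridges of very small area. The construction is modelled on the double exponential example of [13].

**Theorem 4.6.** *Let $1<p<\infty$. There is $f\in\mathcal M^p(\mathbb R)$ with $C_P(f)<\infty$ such that, for every $0\le\gamma<1/p$, estimates (i) and (ii) of Theorem 4.2 fail for every finite constant when the exponent $1/p$ is replaced by $\gamma$.*

*Proof.* Let $s\le1/4$ be a small number depending on $p$, to be fixed in Step 3. Put $b=1/s$ and $\lambda=2\pi/s$.

**Step 1: A building block.** For $\alpha>0$ sufficiently small in terms of $s$, let $\ell=\sqrt{\log(1/\alpha)}$, $n=\lceil e^{2\lambda\ell/\alpha}\rceil$ and
$$\Psi(z)=1+\alpha^2\sum_{k=1}^n\frac{e^{\lambda k(z+b)}}{\Gamma(1+\alpha k)}.$$
Let $\Theta$ be the last summand, including the factor $\alpha^2$, and let $\sigma=\Psi'/\Psi$. With $z=x+iy$, the following hold.

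- (a) $\Psi=1+O(\alpha^2e^{\lambda(x+b)})$ for $x\le-b-1$.
- (b) $\Psi=1+O(\alpha)$ if $x\le\ell$ and $\operatorname{dist}(y,s\mathbb Z)\ge\alpha s$.
- (c) $\Psi/\Theta=1+O(e^{-\lambda(x-2\ell)})$ for $x\ge3\ell-1$. By Cauchy's estimate, $\sigma(x)=\lambda n+O(e^{-\lambda(x-2\ell)})$ for $x\ge3\ell$.
- (d) On $\mathbb R$ we have $0<\sigma<\lambda n$. Moreover $\sigma(x)-\pi x\ge b+1$ for $1-b\le x\le\lambda n/\pi+1-b$.

Property (a) is immediate. For (b), put $\zeta=e^{\lambda(z+b)}$, so that $|\arg\zeta|\ge2\pi\alpha$. Hankel's formula gives the classical representation of the Mittag-Leffler function,
$$\sum_{k\ge0}\frac{\zeta^k}{\Gamma(1+\alpha k)}=\frac1{2\pi i}\int\frac{t^{\alpha-1}e^t}{t^\alpha-\zeta}\,dt.$$
The contour consists of the unit circle and both sides of $(-\infty,-1]$. On it $|t^\alpha-\zeta|\ge|t|^\alpha\sin\pi\alpha$, so the sum is $O(1/\alpha)$. For $k>n$ we have $\Gamma(1+\alpha k)\ge(\alpha k/e)^{\alpha k}\ge(2|\zeta|)^k$, so these terms contribute $O(1)$. This proves (b).

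For (c), use $\Gamma(t+\alpha)\le t^\alpha\Gamma(t)$. It shows that the ratio of each summand to the next has modulus at most
$$n^\alpha e^{-\lambda(x+b)}\le\theta:=e^{-\lambda(x-2\ell)}\le\tfrac12.$$
The constant term $1$ contributes at most $\alpha^{-2}\theta^n\le\theta$ to $\Psi/\Theta$.

For (d), note that $\log\Psi$ is convex on $\mathbb R$ and that $\log\Psi(-b)\le1$. The summand with $k=\lceil1/\alpha\rceil$ shows that $\log\Psi(1-b)\ge\lambda/\alpha-2\log(1/\alpha)-1$. Hence $\sigma(x)\ge1/\alpha$ for $x\geq1-b$, which proves (d) for $x\le3\ell$. For the remaining $x$, (c) gives $\sigma(x)-\pi x\ge\pi(b-1)-1\ge b+1$.

**Step 2: The function.** Take $\alpha_j=2^{-j}\alpha_0$ with $\alpha_0$ small, and index the objects above accordingly. Put $T_0=0$, $T_j=\lambda(n_1+\dots+n_j)/\pi$ and
$$F(z)=\prod_{j\ge1}\frac{\Psi_j(z+T_j)}{\Theta_j(z+T_j)}.$$
Let $i>j\geq0$ and $x\ge-T_j-n_{j+1}$. By (c), the $i$-th factor is then $1+O(e^{-n_i})$, and its logarithmic derivative is $O(e^{-n_i})$ on the real axis. So $F$ is entire, and $1/2\le|F|\le2$ on $K=[-b-1,b+1]^2$.

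Each factor is an exponential sum with positive coefficients and constant term $1$. Hence
$$F(z+is)=F(z),\qquad|F(x+iy)|\le F(x),\qquad F(x)\ge1.$$

On the real axis, $(\log F)'(x)=\sum_i(\sigma_i(x+T_i)-\lambda n_i)\le0$. If $x+T_j$ lies in the interval of (d) for the $j$-th block, this sum is at least $\sigma_j(x+T_j)-\pi T_j-1$. These ranges of $x$ cover $(-\infty,1-b]$. For $m=|F|e^{-\pi|\cdot|^2/2}$ we obtain
$$(\log m)'(x)\ge b\quad(x\le-b),\qquad(\log m)'(x)\le-b\quad(x\ge b).\tag{4.4}$$
In particular $m$ decays exponentially, and $F$ is the Bargmann transform of some $f\in\mathcal M^p(\mathbb R)$.

**Step 3: The Poincaré inequality.** Let $v$ be smooth with $vm,\ m\nabla v\in L^p$. Put $\phi=|v|m$ and $\Xi=|\nabla\phi|+\phi|\nabla\log m|$.

Let $\chi$ be a cutoff that equals $1$ on $D_1$ and is supported in $D_2$. Apply the Calderón–Zygmund inequality $\|\partial u\|_{L^p}\lesssim\|\bar\partial u\|_{L^p}$ to $u=\chi\,v(z+\cdot)F_z$. Since $F_z$ is holomorphic,
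$$\|v(z+\cdot)F_z'\|_{L^p(D_1)}\lesssim\|m\nabla v\|_{L^p(D(z,2))}+\|\phi\|_{L^p(D(z,2))}.$$
For $|w|<1$ we have $|\nabla m(z+w)|\lesssim|F_z'(w)|+|F_z(w)|$. Integrating $p$-th powers over $z$ gives
$$\|\Xi\|_{L^p}\le C_1\big(\|m\nabla v\|_{L^p}+\|\phi\|_{L^p}\big),\tag{4.5}$$
where $C_1$ depends only on $p$.

Next we show that every axis-parallel square $S$ of side $3s$ that is disjoint from $[-b,b]^2$ satisfies
$$\|\phi\|_{L^p(S)}\le C_0\,s\,\|\Xi\|_{L^p(S)},\tag{4.6}$$
where $C_0$ depends only on $p$. Suppose not, and normalize the mean of $\phi^p$ over $S$ to be $1$. By the ordinary Poincaré inequality, both $s\Xi$ and $|\phi-1|$ then have mean $O(1/C_0)$ over $S$.

Call a horizontal or vertical segment crossing $S$ *good* if $\phi\ge1/2$ on it and $\log m$ oscillates by at most $1/10$ on it. For large $C_0$, Chebyshev's inequality and the fundamental theorem of calculus show that nine tenths of the segments in each direction are good.

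If $S\subset\{|y|>b\}$, periodicity gives $|\log m(z+is)-\log m(z)|\ge\pi sb>1$ whenever $z,z+is\in S$. Then no vertical segment is good, a contradiction.

Otherwise $S\subset\{|x|>b\}$. Take two good vertical segments at distance at least $s$, and one good horizontal segment. The values of $\log m$ at any two points of the vertical segments differ by at most $3/10$. But at a common height $y\in s\mathbb Z$ they differ by at least $sb=1$, by (4.4) and periodicity. This proves (4.6).

Sum (4.6) over a grid, insert (4.5), and fix $s$ such that $C_0C_1s\le1/2$. We get
$$\|vm\|_{L^p}\le2\|vm\|_{L^p(K)}+\|m\nabla v\|_{L^p}.$$
On $K$ the weight $m$ is bounded above and below. Subtracting from $v$ its mean over $K$, we conclude that $C_P(f)<\infty$.

**Step 4: Instability.** Let $H_j(z)=\prod_{i\le j}\Theta_i(z+T_i)^{-1}$. This is a positive multiple of $e^{-\pi T_jz}$, so
$$|H_j(z)|\,e^{-\pi|z|^2/2}=A_j\,e^{-\pi|z+T_j|^2/2}\quad\text{for some }A_j>0.$$
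By (a) for the factors with $i<j$, and by (c) for those with $i>j$,
$$F(z)=H_j(z)\,\Psi_j(z+T_j)\,(1+O(\alpha_j))\qquad\text{for }|z+T_j|\le\ell_j.\tag{4.7}$$

Let $G_j=F+i\alpha_jH_j$, let $g_j$ be the corresponding signal, and put $\psi_j=|G_j|-|F|$. The normalized bumps $H_j/A_j$ escape to infinity while $F$ is fixed. Hence
$$\operatorname{dist}(f,g_j)\ge\alpha_j\inf_c\|H_j-cF\|_p\gtrsim\alpha_jA_j.$$

We have $|\psi_j|\le\alpha_j|H_j|$ everywhere. If $|z+T_j|\le\ell_j$ and $\operatorname{dist}(y,s\mathbb Z)\ge\alpha_js$, then $F/H_j=1+O(\alpha_j)$ by (b) and (4.7). At such points $|\psi_j|\lesssim\alpha_j^2|H_j|$. The remaining points have measure $O(\alpha_j)$ for the density $(1+|z+T_j|)e^{-p\pi|z+T_j|^2/2}$. Therefore
$$\|\log^\gamma(2+|\cdot-z_0|)\,\psi_j\|_p\lesssim A_j\,\alpha_j^{1+1/p}\log^\gamma T_j.$$
Since $\log T_j\lesssim\ell_j/\alpha_j$, the right side is $o(\alpha_jA_j)$ when $\gamma<1/p$. So (i) fails with exponent $\gamma$.

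For (ii), evaluate (4.7) at $z=-T_j-b-1$ and use $F\ge1$ on $\mathbb R$. This gives $A_j\ge e^{-CT_j^2}$. We also have $\delta(f,g_j)\lesssim A_j\alpha_j^{1+1/p}$. The function $\delta\mapsto\delta\,(\log\log(e^3+\|F\|_p/\delta))^\gamma$ is increasing. Its value at $\delta(f,g_j)$ is therefore $O(A_j\alpha_j^{1+1/p}\log^\gamma T_j)$, which is again $o(\alpha_jA_j)$. ∎

Finally we show that the linear dependence on $h(f)^{-1}$ in (1.1) does not survive the passage to the norm of Theorem A. We use the two-bump signals of [2].

**Proposition 4.7.** *For $d=p=1$, inequality (1.2) is false with $\varepsilon=0$.*

*Proof.* Let $F=\cosh\pi Nz$ and $G=\sinh\pi Nz$, with $N$ large. Then
$$|F|^2=\sinh^2\pi Nx+\cos^2\pi Ny,\qquad|G|^2=\sinh^2\pi Nx+\sin^2\pi Ny.$$
Hence $|\psi|\lesssim e^{-\pi N|x|}$. Since $|z_0|\lesssim N$, the norm in (1.2) is $O(N^{-1}\log N)$. Near $z=\pm N$ we have $G/F\approx\pm1$, so $\operatorname{dist}(f,g)\gtrsim e^{\pi N^2/2}$. It remains to show that $h(f)^{-1}\lesssim e^{\pi N^2/2}$.

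Let $v$ be locally of bounded variation, and put $I=\int m|\nabla v|$. On the half-plane $x>1/N$, the weight $m$ is comparable to $e^{\pi N^2/2}e^{-\pi|z-N|^2/2}$. It therefore satisfies an $L^1$ Poincaré inequality there with an absolute constant.

For $0\le x\le x'\le2/N$ we have $m(x+iy)\lesssim m(x'+iy)$. Integration along horizontal segments thus extends the inequality to $x>0$. By symmetry there are constants $c_\pm$ with
$$\int_{\pm x>0}|v-c_\pm|\,m\lesssim I.$$

On the horizontal segments with $|x|\le N$, $|y|\le1$ and $|\cos\pi Ny|\ge1/2$, we have $m\gtrsim1$. Integrating along them gives $|c_+-c_-|\lesssim I$. Since $\int m\lesssim e^{\pi N^2/2}$, we arrive at
$$\int|v-c_+|\,m\lesssim e^{\pi N^2/2}I.$$
Taking for $v$ the indicator function of a set proves the bound on $h(f)^{-1}$. ∎
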